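# Maintaining matroid intersections online: a short proof by ball growing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchbinder, Gupta, Hathcock, Karlin and Sarkar proved that shortest augmenting paths maintain a maximum common independent set of a matroid and an online partition matroid with $O(n\log^2 n)$ changes in total, where $n$ is the final optimum. We prove this in under a page, with the explicit bound $2n\ln^2 n+5n$. The proof uses one growing set and one potential. It also extends to the case where each arriving part carries an arbitrary matroid.

## 1. The problem and the result

Let $\mathcal M$ be a matroid on a finite set $E$, which is partitioned into parts $P_1,\dots,P_T$. A set is independent in the partition matroid $\mathcal P$ if it has at most one element in each part. It is *feasible* if it is independent in both $\mathcal M$ and $\mathcal P$. Let $n\ge1$ be the maximum size of a feasible set. Both $T$ and the rank of $\mathcal M$ may be much larger than $n$.

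At step $t$ the part $P_t$ is revealed, and we must hold a maximum feasible subset $I_t$ of $E_t=P_1\cup\dots\cup P_t$. We start with $I_0=\varnothing$.

Write $I=I_{t-1}$. The *exchange graph* at step $t$ has vertex set $E_t$. For $y\in I$ and $x\in E_t\setminus I$, it has

- an arc $y\to x$ if $I-y+x$ is independent in $\mathcal P$;
- an arc $x\to y$ if $I-y+x$ is independent in $\mathcal M$.

An element $x\in E_t\setminus I$ is *free* if $I+x$ is independent in $\mathcal M$. The **shortest augmenting path algorithm (SAP)** takes any shortest path from $P_t$ to a free element, and lets $I_t$ be the symmetric difference of $I$ and the vertex set of that path. If there is no such path, it sets $I_t=I$.

Let $d_t$ be the number of elements of $I$ on the chosen path, with $d_t=\infty$ if there is no path. The chosen path has $2d_t$ arcs, deletes $d_t$ elements, and makes $2d_t+1$ changes.

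**Theorem 1.** For every integer $k\ge1$, at least $n^{1-1/k}$ of the $n$ augmentations made by SAP delete at most $k$ elements. Consequently,
$$\sum_{t=1}^T |I_t\,\triangle\, I_{t-1}|\;\le\;2n\ln^2 n+5n .$$

### Previous results

When $\mathcal M$ is also a partition matroid, this is online bipartite matching with recourse. Grove, Kao, Krishnan and Vitter [9] introduced that problem and proved an $\Omega(n\log n)$ lower bound. Chaudhuri, Daskalakis, Kleinberg and Lin [7] conjectured that SAP matches it. Bosek, Leniowski, Sankowski and Zych [5] achieved $O(n^{3/2})$ with a different algorithm. Bernstein, Holm and Rotenberg [4] proved the bound $O(n\log^2 n)$ for SAP, by constructing balanced flows and establishing their uniqueness, monotonicity and expansion properties.

Buchbinder, Gupta, Hathcock, Karlin and Sarkar [6] extended this bound to arbitrary $\mathcal M$. Their proof uses an Eisenberg–Gale convex program and its optimality conditions, a polymatroid form of Rado's theorem, and competition monotonicity for submodular markets. It also develops a decomposition that selects canonical prices, together with gluing, monotonicity and expansion lemmas for those prices. To my knowledge, this is the only previous proof for matroids, and $O(n\log^2 n)$ remains the best bound even for matchings.

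Baligács, Bosek, Putra, Sokołowski and Zych-Pawlewicz [3] recently proved an $\Omega(n\log^2 n)$ lower bound for matchings in the *malicious* model. There, an adversary may replace the current solution by any other maximum solution before each step.

### What is new

The order of growth in Theorem 1 is the main theorem of [6]. The contribution here is the proof in Section 3. It uses no fractional solutions, prices, decompositions or monotonicity theorems, and it needs no separate treatment of arrivals that fail to increase the optimum. Even for bipartite matching, it is simpler than the proofs in [4] and [6].

Section 5, which is not needed for Theorem 1, extends the result from partition matroids to arbitrary direct sums.

## 2. Textbook facts

Throughout, $\operatorname{span}$ denotes closure in $\mathcal M$. We use three elementary facts.

- If $A\subseteq\operatorname{span}(S)$, then $\operatorname{span}(A)\subseteq\operatorname{span}(S)$.
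- An independent subset of $\operatorname{span}(S)$ has at most $|S|$ elements.
- A non-free element $x\in E_t\setminus I$ is spanned by its out-neighbours in the exchange graph. Indeed, these are exactly the other elements of the unique circuit in $I+x$.

As in [6], the correctness of SAP comes from the classical augmenting path theorem for two matroids [1, 11], [12, §41.2]. Call $x\in E_t\setminus I$ a *source* if $I+x$ is independent in $\mathcal P$. The theorem says that if no path leads from a source to a free element, then $I$ is maximum in $E_t$. Otherwise, switching along a shortest such path gives a feasible set of size $|I|+1$.

In our setting $I$ is maximum in $E_{t-1}$, so every such path meets $P_t$. All elements of $P_t$ are sources, so the shortest such paths start in $P_t$. One new part raises the optimum by at most one. Hence SAP is correct and augments exactly $n$ times.

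## 3. Proof of Theorem 1

Fix $k\ge1$ and put $q=n^{1/k}\ge1$. Call step $t$ *short* if $d_t\le k$. Say that a set $S\subseteq E$ *covers* a part $P_i$ if $P_i\subseteq\operatorname{span}(S)$.

For the analysis only, we grow a set $S$, initially empty, and track the potential
$$\Phi=\frac{|S|}{q}+\#\{\text{revealed parts not covered by }S\}.$$
Initially $\Phi=0$. At a short step we leave $S$ unchanged, so $\Phi$ rises by at most $1$.

**Claim.** At any other step, $S$ can be enlarged so that $\Phi$ does not rise.

*Proof.* Suppose $d_t>k$, possibly $d_t=\infty$, and let $I=I_{t-1}$. For $j\ge0$, let $B_j$ be the set of elements of $I$ reachable from $P_t$ by a path with fewer than $2j$ arcs. Thus $\varnothing=B_0\subseteq B_1\subseteq\dots\subseteq I$. For $0\le j\le k$,
$$B_{j+1}\text{ covers }P_t\text{ and every part that meets }B_j. \tag{1}$$
To see this, let $x$ lie in one of these parts.

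- If $x\in I$, then $x\in B_j$, because $I$ misses $P_t$ and has at most one element in each part.
- If $x\notin I$, then either $x\in P_t$, or the element of $B_j$ in its part has an arc to $x$. So $x$ is reachable within $2j$ arcs. Since $j<d_t$, it is not free. It is therefore spanned by its out-neighbours, which all lie in $B_{j+1}$.

Now put $Y_j=B_j\setminus\operatorname{span}(S)$. Some $j\in\{0,\dots,k\}$ satisfies
$$|Y_{j+1}|\le q\,|Y_j|. \tag{2}$$
Otherwise we would have $|Y_1|\ge1$, and then $|Y_{k+1}|>q^k=n\ge|I|$, which is impossible.

For this $j$, add $Y_{j+1}$ to $S$. The new $S$ spans $B_{j+1}$. By (1), it covers $P_t$ and the parts that meet $Y_j$. The latter are $|Y_j|$ distinct old parts, since $Y_j\subseteq I$. None of them was covered before, since $Y_j$ avoids the old span. Covered parts stay covered, so the change in $\Phi$ over step $t$ is at most
$$|Y_{j+1}|/q-|Y_j|\le0. \qquad\square$$

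**Counting short steps.** At the end, $\Phi$ is at most the number of short steps. The set $I_T$ has at most $|S|$ elements in covered parts, and at most one in each uncovered part. Therefore
$$n\;\le\;|S|+\#\{\text{uncovered parts}\}\;\le\;q\,\Phi\;\le\;q\cdot\#\{\text{short steps}\}.$$
So at least $n/q=n^{1-1/k}$ steps are short, which is the first assertion.

**Summing.** Let $L_k$ be the number of augmentations that delete more than $k$ elements. Trivially $L_0,L_1\le n$, and $L_k=0$ for $k\ge n$. For $k\ge2$, the first assertion and the inequality $1-e^{-z}\le z$ give
$$L_k\le n\bigl(1-n^{-1/k}\bigr)\le\frac{n\ln n}{k}.$$
The total number of deletions is $\sum_{k\ge0}L_k$, and there are $n$ more insertions than deletions. Hence the total number of changes is
$$n+2\sum_{k\ge0}L_k\;\le\;5n+2n\ln n\sum_{k=2}^{n}\frac1k\;\le\;5n+2n\ln^2 n. \qquad\blacksquare$$

## 4. Remarks

**Origin of the ideas.** The stopping rule (2) is the ball-growing rule of Awerbuch [2]. The exponential growth of an alternating search, and the strategy of counting long paths and then summing, come from [4]. The latter goes back to the offline analysis of Hopcroft and Karp [10].

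For $q=1$, the potential is the easy upper bound in Edmonds' min–max theorem for matroid intersection [8]. Discounting $|S|$ by the factor $q$ lets the parts inside a slowly growing ball pay for the next ball. Informally, $\operatorname{span}(S)$ stands in for the elements of price at least $1/q$ in [6]. The simplification is possible because $S$ need not be optimal or canonical, and the sets built for different $k$ need not be related.

**The malicious model.** The Claim uses only that $I$ is a feasible subset of $E_{t-1}$. The bound therefore still holds if an adversary replaces the solution by another maximum one before each step, with only SAP's changes being counted. By [3], it is tight up to a constant factor in that model.

## 5. Extension: arriving matroids

Buchbinder et al. [6, §4] observe that online intersection of two arbitrary matroids can require $\Omega(n^2)$ changes, and ask which other special cases avoid this. The same argument gives one such case.

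Replace $\mathcal P$ by a direct sum $\mathcal N=\mathcal N_1\oplus\dots\oplus\mathcal N_T$, where $\mathcal N_t$ is an arbitrary matroid on $P_t$. This includes partition matroids with arbitrary capacities. Define feasible sets, $n$, sources and the exchange graph with $\mathcal N$ in place of $\mathcal P$. After $P_t$ arrives, SAP repeatedly augments along a shortest path from a source to a free element, until no such path remains.

**Theorem 2.** Both assertions of Theorem 1 hold in this setting.

*Proof.* Let $\rho$ and $\operatorname{cl}$ be the rank function and closure of $\mathcal N$. Fix $k\ge 1$, put $q=n^{1/k}$, and call an augmentation *short* if it deletes at most $k$ elements. The potential after step $t$ is now
$$\Phi=|S|/q+\rho\bigl(E_t\setminus\operatorname{span}(S)\bigr).$$
A feasible set has at most $|S|$ elements in $\operatorname{span}(S)$ and at most $\rho(E\setminus\operatorname{span}(S))$ outside it. So $n\le q\Phi$ at the end, as before. It therefore suffices to enlarge $S$ in each step so that $\Phi$ rises by at most the number of short augmentations in that step.

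Let $I$ be the solution at the first moment in step $t$ when no short augmentation is available. Put $a=|I|-|I_{t-1}|$. The $a$ augmentations made so far in this step were all short.

A shortest path contains no source after its first vertex. So for each of its arcs $y\to x$ leaving the current solution, $y$ lies on the $\mathcal N$-circuit created by $x$, and hence in the same part as $x$. Thus no augmentation lowers the number of chosen elements in any part. It follows that $|I\cap E_{t-1}|\ge|I_{t-1}|$, that is,
$$|I\cap P_t|\le a. \tag{3}$$

Define $B_j$ and $Y_j$ as in Section 3, using the exchange graph of $I$ and paths that start at sources. Choose $j\le k$ satisfying (2), and put
$$S'=S\cup Y_{j+1},\qquad U=E_t\setminus\operatorname{span}(S').$$
As before, $S'$ spans $B_{j+1}$, and hence spans every $x\notin I$ that is reachable within $2j$ arcs. So each $x\in U$ either lies in $I\setminus B_j$, or is a non-source outside $I$ with no arc from $B_j$. In the second case the $\mathcal N$-circuit in $I+x$ avoids $B_j$. In both cases $x\in\operatorname{cl}(I\setminus B_j)$.

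Since $I$ is independent in $\mathcal N$ and $Y_j\subseteq B_j\subseteq I$, adding $Y_j$ to $\operatorname{cl}(I\setminus B_j)$ raises its rank by $|Y_j|$. By submodularity, the same holds for its subset $U$. The set $W=U\cup Y_j$ avoids $\operatorname{span}(S)$ and lies in $\operatorname{cl}(I)$. Because $\mathcal N$ is a direct sum,
$$
\begin{aligned}
\rho(U)+|Y_j|=\rho(W)&=\rho(W\cap E_{t-1})+\rho(W\cap P_t)\\
&\le\rho\bigl(E_{t-1}\setminus\operatorname{span}(S)\bigr)+|I\cap P_t|.
\end{aligned}
$$
Replace $S$ by $S'$. By (2) and (3), the change in $\Phi$ over step $t$ is at most $|Y_{j+1}|/q-|Y_j|+a\le a$, as required. The final summation is the same as in Section 3. $\blacksquare$
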